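# Cosmological bounds in a generic $F(\mathcal R)$ supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $F(\mathcal R)$ supergravity with an arbitrary holomorphic function $F$, keeping both the scalaron and the axion dynamical. We derive an exact evolution law for its flat cosmologies and combine it with the Schwarz lemma. Whenever the scalar potential is non-negative on the whole field space, it obeys $|\nabla V|\ge\sqrt{2/3}\,V$. In such a model the slow-roll parameter $-\dot H/H^2$ of every solution is at least $1/3$ on average over long periods, and no solution has a future event horizon. Both constants are optimal. For any other $F$ we obtain bounds in terms of the distance to the nearest point where the potential is negative or singular. We also derive sharp restrictions on all stable $f(R)$ functions of the theory, which exclude the standard $f(R)$ models of dark energy.

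## 1 Introduction

A natural question about the $f(R)$ description of inflation [1] and dark energy is whether it survives local supersymmetry. The simplest candidate is $F(\mathcal R)$ supergravity [2], whose action is a chiral superspace integral of a holomorphic function of the scalar supercurvature $\mathcal R$.

Ketov and Watanabe [3] treated a generic quadratic $F$ with the axion set to zero. They computed the functions $f(R)$ and selected the stable ones. For one member of this family they found that the slow-roll parameter of the potential is never smaller than $1/3$. A cubic term was proposed as a remedy in ref. [4].

Later work based on the dual formulation [2,5], which has one chiral superfield with a no-scale Kähler potential, showed that this does not give Starobinsky inflation [6,7,8]. The vacua of the models $\mathcal R+\mathcal R^n$ were found in ref. [9]. For an arbitrary superpotential, the strongest results known to us are the sGoldstino mass bounds [10,11,12]. They forbid metastable de Sitter vacua and give $\eta\le-2/3+O(\sqrt{\epsilon_V})$ in terms of the slow-roll parameters of the potential.

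Those bounds concern the Hessian at a single point. They do not bound the slope from below, and they do not control oscillating or rapidly turning trajectories, which can inflate on steep potentials [13]. Bounds on the expansion itself are known for exponential potentials [14,15] and under higher-dimensional energy conditions [16].

In this paper we bound the expansion for arbitrary $F$, with no slow-roll approximation and no truncation of the axion. Our main result is the exact law (15). If $V\ge0$ on the whole field space, it and the identities behind it give

$$
|\nabla V|\ge\sqrt{\tfrac23}\,V,\qquad
H_2\le\sqrt2\,H_1\Big(\frac{a_1}{a_2}\Big)^{1/3},\qquad
a_2H_2\le\frac{3+\sqrt3}{2}\,a_1M_1 .
$$

Here the subscripts refer to times $t_1<t_2$, and $M^2=V/3+m_{3/2}^2$. The last inequality assumes acceleration at $t_1$.

The second inequality extends the value $1/3$ of ref. [3] from one potential to all such models and all their trajectories. The first is the de Sitter conjecture of ref. [17], with the constant that ref. [18] proposed for asymptotic regions. The third is a form of trans-Planckian censorship [18]. To our knowledge none of them has been derived before for a general superpotential.

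Section 2 recalls the bosonic action, and sec. 3 derives the evolution law. Section 4 imposes the stability conditions and proves the bounds. Section 5 treats examples, which also establish optimality, and sec. 6 concludes.

## 2 $F(\mathcal R)$ supergravity and its scalars

We set $M_{\rm Pl}=1$ and use the signature $(-,+,+,+)$, with $R>0$ in de Sitter space. The Lagrangian of $f(R)$ gravity is $\frac12f(R)$, so the stability conditions of ref. [3] become $f'>0$ and $f''>0$. The action is

$$
S=\int d^4x\,d^2\theta\;2\mathcal E\,F(\mathcal R)+{\rm H.c.},\tag{1}
$$

normalized so that $F=-3\mathcal R$ is pure supergravity. The couplings in $F$ may be complex. Where $F''\neq0$, define the Legendre transform $W$ by

$$
F(\mathcal R)=W(T)-3\mathcal RT,\qquad W'(T)=3\mathcal R,\qquad T=-\tfrac13F'(\mathcal R)\equiv\tau+is .\tag{2}
$$

We use the known fact [2,5,6,9] that eq. (1) is classically equivalent to standard supergravity with $K=-3\ln\tau$ and superpotential $W(T)$, on the half-plane $\tau>0$. Its bosonic Lagrangian in the Einstein frame is

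$$
\mathcal L=\frac R2-\frac{3\,|\partial T|^2}{4\tau^2}-V,\qquad V=\frac U{\tau^2},\qquad
U=\frac43\,{\rm Re}\big[(TW'-3W)\overline{W'}\big].\tag{3}
$$

In the original (Jordan) frame it reads

$$
\mathcal L_J=\frac\tau2R-\frac{3(\partial s)^2}{4\tau}-U .\tag{4}
$$

Thus $\tau$ is the scalaron and $s$ is the axion.

In terms of the lowest component $X$ of $\mathcal R$, one has $U=8|X|^2{\rm Re}F'-12\,{\rm Re}(\bar XF)$. The ratio $-2/3$ of these two coefficients agrees with eq. (7) of ref. [9]. Ref. [3] has $+4/3$ instead, so we recompute its quadratic model in sec. 5.

We measure field distances with the hyperbolic metric $|dT|/\tau$. Canonical distances are $\sqrt{3/2}$ times larger, so

$$
|\nabla V|=\sqrt{2/3}\;|2\tau\,\partial_TV| .
$$

The scale of supersymmetry breaking by the F-term is $M$, defined by

$$
M^2=\tfrac13V+m_{3/2}^2,\qquad m_{3/2}^2=|W|^2/\tau^3 .\tag{5}
$$

By a *cosmology* we mean a spatially flat FLRW solution of eq. (3) with $H=\dot a/a>0$. With $\nu=\dot T/\tau$, its equations are

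$$
4H^2=|\nu|^2+\tfrac43V,\qquad \dot H=-\tfrac34|\nu|^2,\qquad
\dot\nu=i\nu\,{\rm Im}\,\nu-3H\nu-\tfrac43\tau\,\partial_{\bar T}V .\tag{6}
$$

We write $N=\ln a$ and $\epsilon=-\dot H/H^2$. The expansion accelerates when $\epsilon<1$. The trivial case $V\equiv0$ is excluded throughout.

## 3 An exact evolution law

Consider a connected open set on which $W$ is holomorphic and $V\ge0$. Introduce the relaxed Newton map of the superpotential,

$$
g(T)=T-\frac{3W}{W'},\qquad\text{so that}\qquad U=\tfrac43|W'|^2\,{\rm Re}\,g .\tag{7}
$$

The function $g$ is meromorphic. Near a pole its real part would take negative values, contradicting $V\ge0$, so $g$ is holomorphic. The harmonic function ${\rm Re}\,g$ is non-negative and not identically zero, so it is strictly positive. Hence *$g$ takes its values in the field space itself.*

Define

$$
E=\bar T+g,\qquad x=\frac{T-g}{E},\qquad \gamma=\frac{\bar E}{E}\,\frac{\tau g'}{{\rm Re}\,g}.\tag{8}
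$$

The modulus of $\gamma$ is the factor by which $g$ stretches hyperbolic lengths. We have $|E|^2-|T-g|^2=4\tau\,{\rm Re}\,g$, and therefore $M^2=|W'|^2|E|^2/(9\tau^3)$. It follows that

$$
1+x=\frac{2\tau}E,\qquad 1-|x|^2=\frac{4\tau\,{\rm Re}\,g}{|E|^2}>0,\qquad V=3M^2(1-|x|^2).\tag{9}
$$

Next we compute the gradient of $V$. Equation (7) gives

$$
g'=-2+(T-g)\frac{W''}{W'},\qquad
2\tau\,\partial_T\ln V=\frac{2\tau W''}{W'}+\frac{\tau g'}{{\rm Re}\,g}-2 .
$$

Eliminating $W''$, we find $(T-g)\,2\tau\,\partial_T\ln V=\bar E\,\tau g'/{\rm Re}\,g+2E$. That is,

$$
x\cdot2\tau\,\partial_TV=(2+\gamma)V .\tag{10}
$$

By continuity this also holds at the zeros of $V$.

Differentiating eq. (8) and using eq. (9) gives

$$
2\tau\,\partial_Tx=1+x-(1-|x|^2)\gamma,\qquad 2\tau\,\partial_{\bar T}x=-x(1+x).
$$

Along a cosmology, therefore,

$$
\dot x=\tfrac12\big[1-(1-|x|^2)\gamma\big]\nu-\tfrac12x^2\bar\nu+ix\,{\rm Im}\,\nu .\tag{11}
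$$

Now set

$$
Z=\bar x\nu,\qquad \Theta=2H+Z .
$$

Since $|x|<1$ and $|\nu|\le2H$, we have $|Z|<2H$, so ${\rm Re}\,\Theta>0$. In $\dot Z$ the terms containing ${\rm Im}\,\nu$ cancel, and eqs. (6), (10) and (11) give

$$
\dot Z=\tfrac12\big[1-(1-|x|^2)\bar\gamma\big]|\nu|^2-\tfrac12Z^2-3HZ-\tfrac23(2+\bar\gamma)V .
$$

Add $2\dot H=-\frac32|\nu|^2$ and use the first equation in (6). The potential drops out:

$$
\dot\Theta=-\Theta\big(2H+\tfrac12Z\big)-\tfrac12\bar\gamma\,\big(4H^2-|Z|^2\big).\tag{12}
$$

Equation (11) also implies

$$
\frac d{dt}\ln(1-|x|^2)=-{\rm Re}\big[(1-\gamma)Z\big].\tag{13}
$$

Consider the positive quantity

$$
I=\frac{a\,|\Theta|}{\sqrt{1-|x|^2}} .\tag{14}
$$

By eqs. (12) and (13),

$$
\frac{\dot I}I=-H-{\rm Re}\left[\gamma\;\frac{4H^2-|Z|^2+Z\bar\Theta}{2\bar\Theta}\right].
$$

The numerator of the fraction equals $2H\Theta$. We arrive at the exact law

$$
\boxed{\;\frac{d\ln I}{dN}=-1-{\rm Re}\Big(\gamma\,\frac{\Theta}{\bar\Theta}\Big)\;}\tag{15}
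$$

The velocity of the fields enters its right-hand side only through a phase. A bound on $|\gamma|$ therefore controls all trajectories, however fast they turn or oscillate.

To relate $I$ to physical quantities, let $\beta=|\nu|/(2H)=\sqrt{\epsilon/3}$, so that $V=3H^2(1-\beta^2)$. We have

$$
2H(1-\beta|x|)\le|\Theta|\le2H(1+\beta),\qquad (1-\beta|x|)^2\ge(1-\beta^2)(1-|x|^2).
$$

Together with eq. (9), these give for $\beta<1$

$$
I\ge2aH\sqrt{1-\beta^2},\qquad
2aM\sqrt{\frac{1-\beta}{1+\beta}}\le I\le2aM\sqrt{\frac{1+\beta}{1-\beta}} .\tag{16}
$$

## 4 Stability conditions

We impose two kinds of conditions. The first is positivity of the potential in a region of field space. The second is positivity of the masses on backgrounds of constant curvature.

### 4.1 Positivity within a given distance

Define the *positivity radius* $d$ of a point as the radius of the largest hyperbolic disc about it into which $W$ continues holomorphically with $V\ge0$. This definition applies to any $F$, including those whose Legendre transform has several sheets.

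Let $T_0$ be a point with $d>0$, and let $g_0=g(T_0)$. The variable $\zeta=(T-T_0)/(T+\bar T_0)$ maps the disc onto $|\zeta|<\tanh(d/2)$. The function $\omega=(g-g_0)/(g+\bar g_0)$ vanishes at $\zeta=0$ and obeys $|\omega|<1$. Since $|d\omega/d\zeta|=|\gamma|$ at $\zeta=0$, the Schwarz lemma gives

$$
|\gamma|\le\coth\frac d2\equiv2-q .\tag{17}
$$

The number $q$ so defined is positive for $d>\ln3$ and tends to 1 as $d\to\infty$.

By eq. (10) and $|x|<1$, every point with $V>0$ obeys

$$
|\nabla V|\ge\sqrt{2/3}\;q\,V .\tag{18}
$$

In particular, *every de Sitter critical point has $d\le\ln3$.* It lies within a canonical distance $\sqrt{3/2}\,\ln3\approx1.35\,M_{\rm Pl}$ of negative energy or of a singularity of $W$.

Suppose now that the positivity radius is at least $d$ along a cosmology between $t_1$ and $t_2>t_1$. Equations (15) and (17) show that $a^{q-1}I$ does not increase. At any time with $\epsilon\le1$, eq. (16) gives

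$$
2\sqrt{2/3}\;aH\le I\le2\sqrt{2+\sqrt3}\;aM .
$$

Hence, *for any $F$, if $\epsilon\le1$ at $t_1$ and at $t_2$, then*

$$
H_2\le C\,M_1\Big(\frac{a_1}{a_2}\Big)^{q},\qquad C=\frac{3+\sqrt3}2\approx2.37 .\tag{19}
$$

For $q>0$ the number of e-foldings between the two times is at most $q^{-1}\ln(CM_1/H_2)$.

### 4.2 Positivity everywhere

Call a model *absolutely stable* if $W$ is holomorphic and $V\ge0$ on the whole half-plane. Then $d=\infty$, $q=1$ and $|\gamma|\le1$.

These models form a large family, which we can describe completely. A zero of $W$ of order $n$ is a fixed point of $g$ with $g'=1-3/n$, and $|\gamma|\le1$ forces $n\ge2$. The map $g$ is not the identity, so by the Schwarz lemma it has at most one fixed point.

Conversely, take any holomorphic self-map $g$ of the half-plane that has either no fixed point, or one with $g'=1-3/n$ for an integer $n\ge2$. Then

$$
W=\exp\int\frac{3\,dT}{T-g(T)}\tag{20}
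$$

is holomorphic and has $V\ge0$. The corresponding $F$ is given by eq. (2) and may be many-valued.

Every absolutely stable model has the following three properties.

**(i) The slope.** *At every point,*

$$
|\nabla V|\ge\sqrt{2/3}\;V .\tag{21}
$$

*There is at most one critical point, and it is a supersymmetric Minkowski vacuum.*

The inequality is eq. (18) with $q=1$. It leaves only the zeros of $V$ as critical points. By eq. (7) these are zeros of $W'$. They are also zeros of $W$, because $g$ has no poles, and $W$ has at most one zero.

**(ii) The mean expansion rate.** *For every cosmology and all $t_1<t_2$,*

$$
H_2\le\sqrt2\,H_1\Big(\frac{a_1}{a_2}\Big)^{1/3},\qquad\text{that is,}\qquad
\frac1{\Delta N}\int_{N_1}^{N_2}\epsilon\,dN\ge\frac13-\frac{\ln2}{2\,\Delta N},\tag{22}
$$

*where $\Delta N=N_2-N_1$.*

To prove this, put $u={\rm Re}\,Z$. The real part of eq. (12), with ${\rm Re}\,\gamma\ge-1$, gives

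$$
\frac d{dt}(2H+u)\le-(2H+u)(H+u).
$$

We also have $\dot H\le-\frac34u^2$. Therefore

$$
\frac d{dt}\ln\Big[a^{2/3}H(2H+u)\Big]\le-\frac H3-u-\frac{3u^2}{4H}
=-\frac3{4H}\Big(u+\frac23H\Big)^2\le0 .\tag{23}
$$

Let $Y=a^{1/3}H$, which decreases whenever $\epsilon>1/3$. If $\epsilon>1/3$ on all of $[t_1,t_2]$, eq. (22) is immediate.

Otherwise let $t'$ and $t''$ be the first and last times in this interval with $\epsilon\le1/3$. Then $Y(t')\le Y(t_1)$ and $Y(t_2)\le Y(t'')$. At $t'$ and $t''$ we have $\beta\le1/3$, so $2+u/H$ lies between $4/3$ and $8/3$. Equation (23) then gives $Y(t'')^2\le2Y(t')^2$, which proves eq. (22).

**(iii) The total amount of inflation.** *If $\epsilon\le1$ at $t_1$, then at all later times*

$$
aH\le C\,a_1M_1 .\tag{24}
$$

*No cosmology has a future event horizon.*

At later times with $\epsilon\le1$ this is eq. (19). It extends to all other times because $aH$ decreases while $\epsilon>1$.

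Every cosmology exists for all future times, since $|\nu|\le2H$ is bounded and the half-plane is complete. It keeps expanding, since $\dot H\ge-3H^2$. Either it never accelerates or eq. (24) applies, and in both cases $\dot a$ is bounded in the future. Hence $\int^\infty dt/a$ diverges.

The trans-Planckian censorship inequality of ref. [18] is $aH<a_1M_{\rm Pl}$. By eq. (24), it holds for every initial time in an accelerating stage at which $M_1<M_{\rm Pl}/C$.

### 4.3 Stability of the $f(R)$ functions

We return to an arbitrary $F$. Let a constant Jordan-frame curvature $R$ be supported by matter that does not couple to the axion. By eq. (4), constant scalars solve $U_s=0$ and $2U_\tau=R$, where subscripts denote partial derivatives. Eliminating them gives

$$
f(R)=\tau R-2U,\qquad f'=\tau,\qquad \frac1{2f''}=U_{\tau\tau}-\frac{U_{\tau s}^2}{U_{ss}} .\tag{25}
$$

For real $F$ and $s=0$ this is the construction of ref. [3].

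We call a branch of $f$ *stable* if $\tau>0$ and the Hessian of $U$ is positive definite. This is equivalent to the conditions $f'>0$ and $f''>0$ together with the axion condition $U_{ss}>0$. We shall show that *every stable branch obeys, for $R>0$,*

$$
Rf'<2f,\qquad R^2f''>Rf'-f .\tag{26}
$$

*If the branch is stable for all $R\ge R_0>0$, then on that range*

$$
\frac{Rf'}f<n_*=\frac{23+\sqrt{17}}{16}\approx1.695 .\tag{27}
$$

All three inequalities are trivial where $2U=Rf'-f\le0$. So let $U>0$ and define

$$
p=\frac{\tau U_\tau}U=\frac{Rf'}{Rf'-f}>0 .
$$

Since $U_s=0$, eq. (10) becomes $\gamma=x(p-2)-2$. By eq. (7), the flat Laplacian of $\ln U$ is $-|g'|^2/({\rm Re}\,g)^2$. Hence

$$
\frac{\tau^2(U_{\tau\tau}+U_{ss})}U=p^2-|\gamma|^2 .\tag{28}
$$

This is the sGoldstino sum rule, eq. (2.14) of ref. [12], written in our variables. With eq. (25), stability implies

$$
0<\frac{\tau^2}{2f''U}<p^2-|\gamma|^2 .\tag{29}
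$$

If $p\le2$, then $|\gamma|\ge2-(2-p)=p$, which contradicts eq. (29). So $p>2$, which is the first inequality in (26). Dropping $|\gamma|^2$ in eq. (29) and using $p=\tau R/(2U)$ gives the second.

For eq. (27), use $y=\ln\tau$ as the parameter along the branch. It increases with $R$, and so does $U$. For $2<p\le4$ we have $|\gamma|\ge4-p$, so eq. (29) gives

$$
\frac{dp}{dy}=p-p^2+\frac{\tau^2}{2f''U}<p-(4-p)^2 .\tag{30}
$$

The right-hand side is increasing on this range and vanishes at $p_*=(9-\sqrt{17})/2$.

Suppose that $p\le p_*$ at some point. Then $p$ drops below $p_*$ and continues to fall at a rate bounded away from zero. Since $p$ must stay above 2, the range of $y$ is bounded above. Then $U$ is bounded, because $d\ln U/dy=p<4$, and so is $R=2pU/\tau$. This contradicts stability at all larger $R$. Hence $p>p_*$, and $Rf'/f=p/(p-1)<n_*$.

## 5 Some applications

### 5.1 The quadratic model

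Take $F=f_0-\frac12f_1\mathcal R+\frac12f_2\mathcal R^2$ with real couplings, as in ref. [3], and let $c=f_1/6>0$. Then

$$
W=f_0-\frac{9(T-c)^2}{2f_2},\qquad
U=\frac{54}{f_2^2}\Big[(3c-\tau)|T-c|^2+\tfrac23f_0f_2(\tau-c)\Big].\tag{31}
$$

Stability requires $\tau<3c$ and hence $s=0$. The condition $2U_\tau=R$ becomes

$$
R_{\max}-R=\frac{324}{f_2^2}\Big(\tau-\frac{5c}3\Big)^2,\qquad R_{\max}=\frac{144c^2}{f_2^2}+\frac{72f_0}{f_2}.
$$

There is exactly one stable branch, $0<\tau<5c/3$. On it,

$$
f(R)=\frac{5c}3R-\frac{64c^3}{f_2^2}-\frac{48cf_0}{f_2}+\frac{|f_2|}{27}(R_{\max}-R)^{3/2}.\tag{32}
$$

The power $3/2$ found in ref. [3] survives, but the curvature is now bounded on the de Sitter side.

The potential is unbounded below for $\tau>3c$, so this model is never absolutely stable and is governed by sec. 4.1. For $f_0=0$ it has a de Sitter saddle at $T=2c$, with $d=\ln(3/2)$.

### 5.2 An extremal model

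Choose $g=2/(T+1)$ in eq. (20). With a constant $\mu>0$, this gives

$$
W=\mu(T-1)^2(T+2),\qquad F=2\mu\Big[1-\Big(1+\frac{\mathcal R}\mu\Big)^{3/2}\Big],\qquad
V=24\mu^2\,\frac{(\tau+1)|T-1|^2}{\tau^2}.\tag{33}
$$

The model is absolutely stable, and $F=-3\mathcal R+O(\mathcal R^2)$. On the real axis, with primes now denoting $d/dN$, we have $\epsilon=\frac34y'^2$ and

$$
y''=-(3-\epsilon)\Big(y'+\frac23P\Big),\qquad P=\frac{d\ln V}{dy}=1-\frac1{\tau+1}+\frac2{\tau-1}.\tag{34}
$$

Since $P\to1$ as $\tau\to\infty$, the constant in eq. (21) is optimal.

Start a cosmology at $\tau_1\gg1$ with $y'=-2/3$. As $\tau_1\to\infty$, continuous dependence on the coefficients gives $\epsilon\to1/3$ uniformly on any fixed range of $N$. So the exponent $1/3$ in eq. (22) is optimal.

The same solutions test eq. (24). For $\tau\ge4$ we have $1<P<\sqrt3$, so eq. (34) keeps $y'$ in the interval $[-2/\sqrt3,-2/3]$. Thus $\epsilon\le1$ until the time $t_2$ at which $\tau=4$. On the real axis $\gamma=-\tau/(\tau+1)$ and $\Theta$ is real, so eq. (15) gives

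$$
\ln\frac{I_1}{I_2}=\int\frac{dN}{1+\tau}\le\frac32\int_4^\infty\frac{d\tau}{\tau^2}=\frac38 .
$$

At $t_1$, eq. (16) with $\beta=1/3$ gives $I_1\ge\sqrt2\,a_1M_1$. At $t_2$ we have $x=9/11$, so $I_2<7a_2H_2$. Hence $a_2H_2>a_1M_1/8$.

Meanwhile $M_1/H_1\to\infty$ as $\tau_1\to\infty$, because $x\to1$. So eq. (24) is optimal up to its numerical factor, and $M_1$ cannot be replaced by a fixed multiple of $H_1$.

### 5.3 Optimality of $\ln3$ and $n_*$

For $W=(T-1)(T+1)^2$ one finds

$$
U=\tfrac43|T+1|^2\big(10\tau-3-3|T|^2\big).
$$

The potential is even in $s$, and on the real axis it is invariant under $\tau\to1/\tau$. So $T=1$ is a de Sitter critical point. The region $V>0$ is the disc with real diameter $(1/3,3)$, whose hyperbolic centre is $T=1$. Hence $d=\ln3$ is attained.

For $W=T^3-T^k$ with $p_*-2<k<3$, one finds

$$
U=4(3-k)\,{\rm Re}(T^k\bar T^2)-\tfrac43k(3-k)\,\tau|T|^{2k-2}.
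$$

The first term dominates at large real $T$. There $U_{\tau\tau}>0$, $U_{\tau s}=0$, $R\to\infty$ and $p\to k+2$, while

$$
\frac{\tau^2U_{ss}}U\to(k+2)-(k-2)^2>0 .
$$

This branch is therefore stable at all large $R$. Its limiting exponent $Rf'/f\to(k+2)/(k+1)$ approaches $n_*$ as $k\to p_*-2$, so eq. (27) is optimal.

### 5.4 Dark energy

The second inequality in (26) says that $f'-f/R$ increases with $R$ on every stable branch. The standard $f(R)$ models of dark energy [19] approach $f=R-2\Lambda$ at high curvature, with $\Lambda>0$ and $R^2f''\to0$. For them $f'-f/R\simeq2\Lambda/R$ decreases. *Their high-curvature regime is therefore unstable in every pure $F(\mathcal R)$ supergravity,* even with complex couplings.

The instability is fast. For real $F$ and $s=0$, eqs. (4) and (28) give the axion mass

$$
m_s^2=\frac{2\tau}3U_{ss}\le-\frac{f'}{3f''}\left(1-\frac{R^2f''}{Rf'-f}\right).\tag{35}
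$$

In these models the bracket tends to 1, and $f'/(3f'')\gg R$ is the squared scalaron mass. The large mass that hides the scalaron from local tests thus makes the axion tachyonic at least as strongly. Constructions with additional superfields, such as that of ref. [20], lie outside this argument.

## 6 Conclusion

We have extended the analysis of ref. [3] from a quadratic $F$ with a frozen axion to an arbitrary $F$ with both scalars dynamical. The main findings are these:

- Every flat cosmology obeys the exact law (15) while it stays in a region with $V\ge0$.
- A potential that is non-negative everywhere has logarithmic slope at least $\sqrt{2/3}$, and the long-time mean of $\epsilon$ is at least $1/3$. Both constants are optimal.
- In such models the growth of $aH$ is limited by the initial scale of supersymmetry breaking, and there is no future event horizon.
- For any $F$, a de Sitter critical point lies within hyperbolic distance $\ln3$ of negative energy or of a singularity, and this distance is optimal.
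- Stable $f(R)$ functions obey eqs. (26) and (27). They cannot grow like $R^2$, and they do not include the standard dark energy models.

These results are classical, and the dynamical ones concern flat cosmologies without additional matter. Equation (19) gives no obstruction to inflation on trajectories with $d\le\ln3$, so we do not claim that inflation is impossible for every $F$. It shows that a long inflationary stage with nearly constant $H\sim M$ must approach a region of negative energy, or a singularity of $W$, to within about a Planck distance in field space.
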